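# A Pumping Proof of Decidable Entailment in a Fragment of Separation Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fragment SHLIDe of separation logic describes nested lists, skip lists and trees with ordered data. The main theorem of Le and Le is that its quantifier-free entailment problem is decidable. Their argument builds a cyclic proof system and analyses its soundness, termination and completeness.

We give a short, self-contained proof by pumping. Two nested parts of a counter-model that look alike from outside can be replaced by the smaller one, so a smallest counter-model has computably bounded size. The proof needs no inference rules and no external decidability theorem, and it also allows mutual recursion and dangling pointers. We further show that the problem is coNP-hard for one fixed predicate with two fields. The polynomial running time claimed alongside the original theorem therefore cannot hold unless P = NP.

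## 1 Introduction

Verifiers based on separation logic reduce their proof obligations to entailments $\Delta_a\models\Delta_c$. The formulas use inductive predicates to describe unbounded data structures, often with constraints on the stored data. Decidability in this setting is delicate: the standard decidable class of inductive definitions [8] becomes undecidable when an order relation is added [4].

Le and Le [11] introduced SHLIDe, a fragment that does allow order constraints. Their decision procedure searches for a cyclic proof in a calculus of sixteen rules. Its correctness rests on separate arguments for local soundness, global soundness, termination and completeness, including a long case analysis on pairs of predicates.

We work directly with counter-models. A formula of the fragment reads a heap deterministically: the arguments of a predicate select its rule, and the current cell supplies the existential variables. A counter-model thus carries a successful reading by the antecedent and a failed reading by the consequent. We arrange that the second reading enters and leaves each subtree of the first only a bounded number of times. On a long branch, two subtrees are entered and left in the same way, and the smaller one can replace the larger.

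**Contributions.**

- We prove the decidability theorem of [11] for all of SHLIDe, and for a larger class of definitions, from three elementary lemmas.
- We prove a coNP lower bound, which explains why we do not recover the complexity claim of [11].

Our procedure is an exhaustive search and is not intended for implementation. We make no claim about the particular calculus of [11].

**Organization.** Sect. 2 defines the fragment. Sect. 3 states the problem and introduces readings and profiles. Sect. 4 gives the procedure and an example, and Sect. 5 states its properties and derives the theorem. Sect. 6 reviews earlier work and Sect. 7 concludes. The three proofs deferred from Sect. 5 are given in full in the Appendix.

## 2 The Fragment

### 2.1 Separation Logic Formulas

**Syntax.** A *term* is a variable, an integer or $\mathtt{null}$. A *literal* is $t=t'$, $t\le t'$ or the negation of one of these. A *pure formula* $\pi$ is a Boolean combination of literals. Spatial formulas and symbolic heaps are given by

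$$\kappa ::= \mathtt{emp}\mid t\mapsto c(\bar t)\mid P(\bar t)\mid\kappa*\kappa, \qquad\qquad \Delta ::= \kappa\wedge\pi .$$

**Inductive Definitions.** Each predicate has one definition, of the form

$$P(r,F,\bar x)\;\equiv\;(\mathtt{emp}\wedge r=F\wedge\beta)\;\vee\;\exists\bar z.\ \big(r\mapsto c(\bar t)*\kappa'\wedge r\ne F\wedge\gamma\big).$$

Here $\beta$ and $\gamma$ are conjunctions of literals, $\kappa'$ is a separating conjunction of predicate atoms, and all free variables are parameters. We call $\beta$ the *base constraint* and $r\neq F$ the *guard*. We impose two conditions.

**Condition D1.** Every variable of $\bar z$ is one of the fields $\bar t$.

**Condition D2.** The first argument of every atom of $\kappa'$ is one of the fields $\bar t$.

Every SHLIDe definition [11, Sect. 2.1] has this form. There $\beta$ is $sc=tg$, and $\gamma$ is $sc\diamond sc'$ with $\diamond\in\{=,\le,\ge\}$. The formula $\kappa'$ consists of the nested atoms and the recursive atom. Conditions C1 and C2 of [11] give D1 and D2. We do not need condition C3, which forbids mutual recursion.

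For example, list segments and sorted list segments are defined in [11] by

$$\begin{aligned}
\mathtt{ll}(r,F)\equiv{}&(\mathtt{emp}\wedge r=F)\vee\exists X.\ r\mapsto c_1(X)*\mathtt{ll}(X,F)\wedge r\ne F,\\
\mathtt{lls}(r,F,u,u')\equiv{}&(\mathtt{emp}\wedge r=F\wedge u=u')\\
&\vee\exists X,k.\ r\mapsto c_2(X,k)*\mathtt{lls}(X,F,k,u')\wedge r\ne F\wedge u\le k.
\end{aligned}$$

### 2.2 Semantics

A *value* is an integer, $\mathtt{null}$ or one of infinitely many *locations*. Any further non-addressable value would behave like an unallocated location and can be replaced by one. The relation $\le$ holds only between integers. Sorting variables and fields into pointers and integers changes nothing below, since all our maps respect this distinction.

A *state* $(s,h)$ consists of a stack $s$, which assigns values to the free variables, and a heap $h$, which is a finite map from locations to records $c(\bar b)$. A *cell* is an address together with its record, and we name cells by their addresses. As usual, $\mathtt{emp}$ describes the empty heap, $\mapsto$ a single cell and $*$ a disjoint union. Predicates have their least fixed point semantics.

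## 3 Entailment Problem and Overview

> **Problem** $\mathtt{QF\_ENT\text{-}SL_{LIN}}$.
> **Input:** inductive definitions and quantifier-free symbolic heaps $\Delta_a,\Delta_c$.
> **Question:** is every model of $\Delta_a$ a model of $\Delta_c$?

A *counter-model* is a state that satisfies $\Delta_a$ but not $\Delta_c$. Let $n\ge2$ bound the number of symbols in the input, and let $K\ge 0$ bound the absolute values of its integers. The *constants* are $\mathtt{null}$ and all of $-K,\dots,K$.

A *renaming* is an injective partial map on values that fixes every constant, sends locations to locations, and sends integers to integers preserving their order. Renamings preserve the truth value of every literal.

### 3.1 Readings

An atom is *ground* if its arguments are values. A *call* with *address* $a$ is a ground atom $a\mapsto d$, or a ground atom $P(a,b,\dots)$ with $a\ne b$. We add an unsatisfiable call $\bot$ with address $\mathtt{null}$. A multiset of calls stands for its separating conjunction.

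The remaining ground atoms $P(a,a,\dots)$ are called *empty*. Each is equivalent to $\mathtt{emp}$ together with its base constraint. Hence, under a stack $s$, a symbolic heap $\Delta$ is equivalent to a multiset of calls $\Delta[s]$. This multiset consists of the calls of $\Delta$ if the pure part and the base constraints of the empty atoms are true. Otherwise it is $\{\bot\}$.

Let $\alpha$ be a predicate call with address $a$, and let $d$ be a record. By D1, at most one ground instance of the recursive rule has head $\alpha$ and points-to atom $a\mapsto d$. The *tests* of this instance are:

- the literals of $\gamma$;
- the literals in the base constraints of the empty atoms of $\kappa'$;
- the guards of $\alpha$ and of the calls in $\kappa'$.

If the instance exists and its tests are true, we have a *step* $\alpha\to_d\Gamma$, where $\Gamma$ is the multiset of calls in $\kappa'$. A points-to call has the single step $(a\mapsto d)\to_d\emptyset$, with no tests. The call $\bot$ has no step. Two facts follow directly from the definitions.

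**(S1)** Let $\alpha$ have address $a$. Then $h\models\alpha*\Theta$ iff $a\in\operatorname{dom}h$, there is a step $\alpha\to_{h(a)}\Gamma$, and $h$ without the cell $a$ satisfies $\Gamma*\Theta$. There is at most one such step.

**(S2)** A map on values that fixes the constants and keeps the tests of a step true sends that step to a step.

**Definition 1 (Reading).** A *reading* of $\Gamma$ on $h$ is a finite forest labelled by calls, whose root labels form $\Gamma$. Each node is either an *open* leaf or *reads* the cell at the address of its label. If a node labelled $\alpha$ reads $a$, then $\alpha\to_{h(a)}\Gamma'$, where $\Gamma'$ is the multiset of labels of its children. No cell is read twice.

An open node with label $\alpha$ and address $a$ is *stuck* unless $a$ is an unread cell and $\alpha$ has a step for $h(a)$. A reading is *complete* if it has no open node and reads every cell. It is *failed* if it has a stuck node, or if it has no open node but leaves a cell unread.

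**Lemma 3.1 (Readings).** $h\models\Gamma$ iff $\Gamma$ has a complete reading on $h$, and $h\not\models\Gamma$ iff it has a failed one. One can compute which case holds.

*Proof.* Take any reading. By (S1) and induction on the number of cells read, $h\models\Gamma$ iff the unread cells satisfy the labels of the open nodes. So a complete reading implies $h\models\Gamma$, and a failed one implies $h\not\models\Gamma$.

Now start with all roots open, and let open nodes read cells for as long as possible. This stops after at most $|\operatorname{dom}h|$ steps, in a reading that is complete or failed. ∎

Every value in a reading of $\Delta[s]$ on $h$ is a constant or occurs in $(s,h)$. By (S2), applied to a renaming and to its inverse, renaming a state does not change which of $\Delta_a$ and $\Delta_c$ it satisfies.

### 3.2 Profiles

Let $(s,h)$ be a counter-model. Fix a complete reading $A$ of $\Delta_a[s]$ and a failed reading $C$ of $\Delta_c[s]$. If $C$ has stuck nodes, fix one, call it $\nu$, and let $e$ be its address. Otherwise let $e$ be a cell that $C$ does not read.

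For a node $v$ of $A$, let $X_v$ be the set of cells read in the subtree of $A$ at $v$. A node of $C$ is *inside* $v$ if it reads a cell of $X_v$, or if it is an open node other than $\nu$ whose parent does. The nodes inside $v$ fall into connected components, the *pieces* of $v$. The *entry* of a piece is its topmost node. Its *exits* are the nodes outside it whose parents lie in it.

**Definition 2 (Profile).** The *profile* of $v$ lists:

1. the label of $v$ in $A$;
2. the value $e$, with the record $h(e)$ if there is one;
3. for each piece of $v$, the label of its entry followed by the labels of its exits.

Pieces and exits are taken in any fixed order. A value in the list is *marked* iff it belongs to $X_v$. Two nodes are *similar* if a renaming maps the profile of one to the profile of the other, with marks in the same positions.

We shall see that profiles can be kept short, and that similar nodes on one branch yield a smaller counter-model.

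## 4 Entailment Procedure

### 4.1 Counter-Model Search

Let $V_k$ consist of $\mathtt{null}$, $k$ fixed locations, and the integers of absolute value at most $K+k$. Any set of at most $k$ values can be renamed into $V_k$. Put

$$L=(2n+4)(n+1),\qquad H=(8L+4K)^L,\qquad N=n^{H+1}.$$

> 1. List all states with at most $N$ cells that use only the record types of the input and values from $V_{n(N+1)}$.
> 2. Evaluate $\Delta_a$ and $\Delta_c$ on each of them by Lemma 3.1.
> 3. Return **invalid** if one of them is a counter-model, and **valid** otherwise.

### 4.2 Illustrative Example

Let $\Delta_a=\mathtt{ll}(x,y)*\mathtt{ll}(y,z)$ and $\Delta_c=\mathtt{ll}(x,z)$. We identify variables with their values and omit the record type. The five cells

$$x\mapsto a,\qquad a\mapsto b,\qquad b\mapsto z,\qquad z\mapsto y,\qquad y\mapsto z$$

form a counter-model. One branch of $A$ reads $x,a,b,z$ and the other reads $y$. The reading $C$ reads $x,a,b$ and then ends, because $\mathtt{ll}(z,z)$ is empty. Take $e=y$.

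The nodes of $A$ that read $x$ and $b$ each have one piece and no exits. With marks underlined, their profiles are

$$\big[\,\mathtt{ll}(\underline x,y);\ y\mapsto\underline z;\ \mathtt{ll}(\underline x,\underline z)\,\big]
\quad\text{and}\quad
\big[\,\mathtt{ll}(\underline b,y);\ y\mapsto\underline z;\ \mathtt{ll}(\underline b,\underline z)\,\big].$$

They are similar through the renaming of $b$ to $x$. Replacing the cells $x,a,b,z$ by the renamed cells $b,z$ leaves the smaller counter-model $x\mapsto z,\ z\mapsto y,\ y\mapsto z$.

## 5 Soundness, Completeness, and Complexity

Soundness and termination are immediate, so the work lies in showing that the search is large enough. Profiles could be long if the cells of $X_v$ shared many locations with the rest of the heap. The next lemma shows that, apart from the sharing passed through arguments, one shared location is enough.

**Lemma 5.1 (Unsharing).** For every counter-model $(s,h)$ there are a counter-model $(s,h')$ with the same number of cells and the same integers, a complete reading $A$ of $\Delta_a[s]$ on $h'$, and a location $p$ with the following property. For every node $v$ of $A$, a location that occurs (as address or field) both in a cell of $X_v$ and in a cell outside $X_v$ is either $p$ or an argument of the label of $v$.

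The proof is in Appendix A. Pumping then gives the size bound, proved in Appendix B.

**Lemma 5.2 (Small Counter-Model).** If there is a counter-model, there is one with at most $N$ cells.

Le and Le also state a running time of $O(n\cdot2^m+n^3)$, where their $n$ counts spatial atoms and $m$ is the maximum number of fields [11, Sect. 5]. This is polynomial for $m=2$. By the next result, proved in Appendix C, no algorithm meets that bound unless P = NP. The decidability proof does not use this result.

**Proposition 5.3 (Hardness).** Entailment in SHLIDe is coNP-hard, even if $\mathtt{lls}$ is the only predicate and the pure part of the antecedent is a conjunction of disequalities between variables.

**Theorem 5.4.** $\mathtt{QF\_ENT\text{-}SL_{LIN}}$ is decidable for all definitions that satisfy D1 and D2, and in particular for SHLIDe.

*Proof.* The procedure of Sect. 4.1 examines finitely many states, and it answers **invalid** only on finding a counter-model. Conversely, if a counter-model exists, Lemma 5.2 gives one with at most $N$ cells. The antecedent reads all these cells, so each is an instance of a points-to atom of the input. The state therefore involves at most $n(N+1)$ values. Renaming them into $V_{n(N+1)}$ gives a counter-model that the procedure examines. ∎

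## 6 Related Work

The fragment and the decidability theorem are due to Le and Le [11]. We use none of their lemmas. The closest proof-based work is that of Echenim and Peltier [5], who give a cyclic procedure and several lower bounds for another class of deterministic rules. That class has neither order constraints nor empty base cases.

Our procedure belongs to the small-model tradition. Berdine, Calcagno and O'Hearn [1] used small models for list segments, and the example of Sect. 4.2 ends at their two-cell segment. Small-model results are also known for nested and overlaid lists [6], and for built-in lists and trees with data [9].

For user-defined predicates without data, Iosif, Rogalewicz and Šimáček [8] reduce entailment to monadic second-order logic on graphs of bounded treewidth. Condition D2 is their connectivity condition. Katelaan, Matheja and Zuleger [10] summarise a subheap by all the partial unfoldings that it satisfies, and we borrow the word "profile" from them. Our profiles record the pieces of just one failed reading, which suffices by determinism. The cut-and-paste step adapts the classical method of crossing sequences [7].

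The fresh copies in Lemma 5.1 follow the idea of the normal structures of Echenim, Iosif and Peltier [3], who restrict the disequalities allowed in formulas. We allow arbitrary disequalities and pay for them with the one exceptional location $p$. Lemma 3.1 is a form of the known fact that model checking needs no search when rules are deterministic and the heap determines the existential variables [2].

## 7 Conclusion

Entailment in SHLIDe is decidable because one failed reading certifies a counter-model, and this certificate survives pumping. Ordered data costs only an order-preserving renaming. Our size bound is doubly exponential and our lower bound is coNP-hardness, so the exact complexity is not settled here.

## References

1. J. Berdine, C. Calcagno, P. W. O'Hearn. A decidable fragment of separation logic. FSTTCS 2004.
2. J. Brotherston, N. Gorogiannis, M. Kanovich, R. Rowe. Model checking for symbolic-heap separation logic with inductive predicates. POPL 2016.
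3. M. Echenim, R. Iosif, N. Peltier. Decidable entailments in separation logic with inductive definitions: beyond established systems. arXiv:2007.00502.
4. M. Echenim, N. Peltier. Two results on separation logic with theory reasoning. arXiv:2206.09389.
5. M. Echenim, N. Peltier. Tractable and intractable entailment problems in separation logic with inductively defined predicates. Fundamenta Informaticae 194(1), 2025.
6. C. Enea, V. Saveluc, M. Sighireanu. Compositional invariant checking for overlaid and nested linked lists. ESOP 2013.
7. F. C. Hennie. One-tape, off-line Turing machine computations. Information and Control 8, 1965.
8. R. Iosif, A. Rogalewicz, J. Šimáček. The tree width of separation logic with recursive definitions. CADE 2013.
9. J. Katelaan, D. Jovanović, G. Weissenbacher. A separation logic with data: small models and automation. IJCAR 2018.
10. J. Katelaan, C. Matheja, F. Zuleger. Effective entailment checking for separation logic with inductive definitions. TACAS 2019.
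11. Q. L. Le, X.-B. D. Le. An efficient cyclic entailment procedure in a fragment of separation logic. FoSSaCS 2023. We refer to the version arXiv:2210.00616.

## Appendix A. Proof of Lemma 5.1

We first remove all accidental sharing, and then restore it at one location.

**Fresh copies.** Take a complete reading of $\Delta_a[s]$ on $h$. Going from the roots downwards, rename the label and the cell of each node $u$ as follows.

- The arguments of the label are renamed as they were at the parent of $u$. At a root they are unchanged.
- Every other location in the cell gets its own *copy*, a location not in $(s,h)$ and not used before. We say that this copy is *created at* $u$.
- Values other than locations are unchanged.

At each node this is a renaming. Let $\varphi$ send each copy to its original and fix all other values. The new addresses are distinct, because their images under $\varphi$ are. By (S2) we obtain a heap $h^\circ$ with a complete reading $A^\circ$ of $\Delta_a[s]$, and $\varphi(h^\circ)=h$.

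A location occurring at a node of $A^\circ$ is either created there or is an argument of the label. In the second case it also occurs at the parent, if there is one. Tracing occurrences upwards shows two things. A copy occurs only in the subtree of the node that created it. Also, a location occurring in the subtree at $v$ is an argument of the label of $v$ or was created in that subtree. So $h^\circ$ and $A^\circ$ have the sharing property of the lemma, with no exception.

**Restoring one location.** For a location $p$ that is not a copy, let $\varphi_p$ send the copies of $p$ to $p$ and fix all other values. Since $\varphi=\varphi\circ\varphi_p$, the map $\varphi_p$ is injective on the addresses of $h^\circ$. Thus $h_p=\varphi_p(h^\circ)$ is a heap with the same number of cells and the same integers as $h$. Moreover:

> (†) A true ground literal is falsified by $\varphi$ iff it is falsified by some $\varphi_p$.

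Indeed, each side says that the literal is a disequality between two distinct locations with the same image under $\varphi$.

The map $\varphi$ sends the tests of $A^\circ$ back to the tests of the original reading, which are true. By (†) and (S2), $\varphi_p(A^\circ)$ is a complete reading of $\Delta_a[s]$ on $h_p$. It has the sharing property with exception $p$, since no other location has two preimages under $\varphi_p$. It remains to find $p$ such that $h_p\not\models\Delta_c[s]$.

**Some $h_p$ is a counter-model.** Suppose instead that $\Delta_c[s]$ has a complete reading $C_p$ on every $h_p$. Choosing a $p$ without copies gives a complete reading $C^\circ$ on $h^\circ$.

Fix any $p$. We show from the roots downwards that every label of $C_p$ is the $\varphi_p$-image of a label of $C^\circ$. The root labels are the same in both readings and contain no copies. Suppose that a node of $C_p$ has label $\varphi_p(\alpha)$, where $\alpha$ labels a node of $C^\circ$. It reads the image of that node's cell, so by D1 it uses the image of that node's rule instance, if there is one. An atom whose image is a call is itself a call. Hence the labels of its children are again images of labels of $C^\circ$.

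Both readings read every cell exactly once, and $\varphi_p$ is a bijection between the cells. So, for each cell $\ell$ of $h^\circ$, the label and rule instance that $C_p$ uses at $\varphi_p(\ell)$ are the images of those that $C^\circ$ uses at $\ell$. In particular every label of $C^\circ$ remains a call under $\varphi_p$. Empty atoms remain empty. The image of every test of $C^\circ$ is therefore a test of $C_p$, and is true.

This holds for all $p$, so by (†) the map $\varphi$ keeps all tests of $C^\circ$ true. By (S2), $\varphi(C^\circ)$ is a complete reading of $\Delta_c[s]$ on $h$. This contradicts the choice of $(s,h)$. ∎

## Appendix B. Proof of Lemma 5.2

Take a counter-model with the fewest cells, and let $M$ exceed the number of integers that occur in it. Spread these integers out by the renaming

$$\pm(K+i)\ \longmapsto\ \pm(K+Mi)\qquad(i\ge1).$$

Then apply Lemma 5.1 to obtain $(s,h)$, $A$ and $p$. Choose $C$, $e$ and possibly $\nu$ as in Sect. 3.2.

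### B.1 There are at most $H$ similarity classes

Fix a node $v$ of $A$. An entry or exit of a piece of $v$ is of one of three kinds:

- a root of $C$, of which there are at most $n$;
- the node $\nu$;
- a node that reads a cell $\ell$ while its parent reads a cell $\ell'$, where exactly one of $\ell,\ell'$ lies in $X_v$.

In the third case $\ell$ is a field of the cell $\ell'$, by D2. By Lemma 5.1, $\ell$ is then $p$ or an argument of the label of $v$. No cell is read twice, so there are at most $n+1$ nodes of this kind.

The profile of $v$ therefore has at most $2n+4$ items. Write each item as one letter, giving its role and its predicate or record name, followed by at most $n$ values. This is a word of length at most $L$. Rename its values into $V_L$ and pad it to length $L$.

The resulting words use at most $4(n+2)\le L$ letters for roles and names, $2(3L+2K+2)$ letters for marked and unmarked values, and one padding letter. That is at most $8L+4K$ letters, so there are at most $H$ words. Nodes with the same word are similar.

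### B.2 No node is similar to a proper descendant

Suppose that $w$ is a proper descendant of $v$ in $A$, and that a renaming $g$ maps the profile of $w$ to that of $v$. We construct a counter-model with fewer cells.

**Extending $g$.** Restrict $g$ to the constants and the values in the profile of $w$. We extend it to a renaming of all values of $(s,h)$. Send the remaining locations to distinct locations not occurring in $(s,h)$.

For the integers, let $y<y'$ be neighbours in the domain of $g$ with some integer strictly between them. They are not both constants, so neither are $g(y)$ and $g(y')$. The spreading gives $g(y')-g(y)\ge M$, which leaves room for all integers of the state between $y$ and $y'$. There is unlimited room above and below the domain of $g$.

**The new heap.** Obtain $h'$ from $h$ by deleting the cells of $X_v$ and adding the cell $g(\ell)\mapsto g(h(\ell))$ for each $\ell\in X_w$.

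If $\ell\in X_w$ occurs in the profile of $w$, it is marked there, so $g(\ell)\in X_v$. Otherwise $g(\ell)$ is fresh. The added cells thus avoid the retained ones, and $h'$ is a heap. It has fewer cells than $h$, because $X_w\subsetneq X_v$.

**The antecedent holds.** In $A$, replace the subtree at $v$ by the $g$-image of the subtree at $w$. The two have the same root label. By (S2), the result is a complete reading of $\Delta_a[s]$ on $h'$.

**The consequent fails.** In $C$, replace each piece of $v$ by the $g$-image of the corresponding piece of $w$. The two have the same entry label and the same exit labels. So the new piece can take the place of the old one and adopt its exits, and all nodes not inside $v$ are retained.

Call the resulting forest $C'$. The retained nodes read the same cells as before. The new nodes read $g(\ell)$, once, for each $\ell\in X_w$ that $C$ reads. By (S2), $C'$ is a reading of $\Delta_c[s]$ on $h'$.

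Item 2 is the same in both profiles. Hence $g$ fixes $e$ and, if it is defined, $h(e)$. The marks show that $e\in X_v$ iff $e\in X_w$.

- If $e$ lies in both sets, then $h'(e)=g(h(e))=h(e)$.
- If $e$ lies in neither, then $e\notin g(X_w)$ because $g$ is injective, so nothing changes at $e$.

In both cases $h'$ agrees with $h$ at $e$, and $C'$ reads $e$ iff $C$ does.

If $C$ has the stuck node $\nu$, this node is not inside $v$. It is therefore retained, and it is still stuck. Otherwise $C$ has no open node, so $C'$ has none, and $e$ is still an unread cell. In either case $C'$ is failed.

By Lemma 3.1, $(s,h')$ is a counter-model with fewer cells, a contradiction.

### B.3 Counting cells

By B.1 and B.2, every branch of $A$ has at most $H$ nodes. The forest has at most $n$ roots, and every node has at most $n$ children. It has one node for each cell, so $h$ has at most $n+n^2+\dots+n^H\le N$ cells. ∎

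## Appendix C. Proof of Proposition 5.3

Let $\Psi$ be a formula in 3-CNF, and write $(j,i)$ for the $i$-th literal occurrence in its $j$-th clause. For each clause $j$, take integer variables $u_{j,0},\dots,u_{j,3}$ and put $u_{j,0}\ne u_{j,3}$ in the pure part of $\Delta_a$. For each pair $(j,i),(j',i')$ of complementary occurrences, take new pointer variables $x,y,y'$ and add

$$\mathtt{lls}(x,y,u_{j,i-1},u_{j,i})\;*\;\mathtt{lls}(x,y',u_{j',i'-1},u_{j',i'})$$

to the spatial part of $\Delta_a$. Let $\Delta_c$ be $\mathtt{emp}\wedge\neg\mathtt{true}$. The construction takes polynomial time, and the entailment is valid iff $\Delta_a$ is unsatisfiable. It remains to show that $\Delta_a$ is satisfiable iff $\Psi$ is.

Suppose that $\Delta_a$ has a model. In each clause $j$, select an occurrence $(j,i)$ with $u_{j,i-1}\ne u_{j,i}$. An $\mathtt{lls}$ atom with different data arguments cannot use its base case, so it allocates its first argument. Two selected occurrences cannot be complementary, since their two atoms would both allocate the same $x$. Hence all selected literals can be made true together, and $\Psi$ is satisfiable.

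Conversely, take a satisfying assignment and select one true occurrence $(j,i_j)$ in each clause. Put $u_{j,i}=0$ for $i<i_j$ and $u_{j,i}=1$ for $i\ge i_j$. This satisfies the pure part. Give each variable $x$ its own location, and treat the atoms as follows.

- If the data arguments of an atom are equal, make it empty by giving its second argument the value of $x$.
- Otherwise the atom belongs to a selected occurrence, and its data arguments are $0$ and $1$. Set its second argument to $\mathtt{null}$ and allocate the cell $x\mapsto c_2(\mathtt{null},1)$.

At most one occurrence of each complementary pair is selected, so no location is allocated twice. The resulting state satisfies $\Delta_a$. ∎
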